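# What Distant Collisions Can Teach Us: Black Hole Production Beyond the Geometric Cross Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two ultrarelativistic particles are usually expected to form a black hole only if they pass within about one Schwarzschild radius of each other. We show that with $d\ge1$ extra dimensions there is no maximal impact parameter for the formation of a closed trapped surface. At every impact parameter $b$, each sufficiently small particle is enclosed by a trapped sphere of its own, with a radius falling like $b^{-(d+2)/d}$. We construct the sphere in a smooth, exactly known part of the spacetime and prove that this power is optimal there. Under the usual assumptions of cosmic censorship and the area theorem, the classical cross section for black holes above a fixed mass grows at least like $s^{2/(d+2)}$. The geometric cross section grows only like $s^{1/(d+1)}$.

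## 1 Introduction

A distant body exerts tides. It stretches an object in one direction and squeezes it in the others. We will see that in more than four dimensions the tide of a fast particle is enough to make a second particle collapse.

Models with large extra dimensions [1] allow black holes to be produced in particle collisions [2]. Hossenfelder's review [3] derives the production rate from the geometric cross section

$$\sigma\approx\pi R_H^2(\sqrt s)\;\propto\; s^{1/(d+1)} ,\tag{1}$$

where $R_H(M)$ is the Schwarzschild radius of a mass $M$. This formula is supported by trapped surfaces in the collision of two Aichelburg–Sexl shock waves [4]. Penrose treated head-on collisions, and Eardley and Giddings [5] and Yoshino and Nambu [6] treated nonzero impact parameter. The best bound known to us is the numerical one of Yoshino and Rychkov [7], which is still in use [8]. It multiplies Eq. (1) by $1.54$ to $3.20$ for $d=1,\dots,7$. Extended beams [9] and, recently, smooth vacuum pulses colliding head-on [10] have also been treated.

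These surfaces enclose both projectiles. Eardley and Giddings asked whether a smaller surface could enclose just one, and whether a particle could form a black hole with a purely gravitational wave. They excluded both on the incoming wave fronts and suggested a negative answer, but left open what happens behind the fronts [5, Sec. IV]. We answer both questions positively for all $d\geq1$. For the inclusive cross section, this changes the power of $s$ in Eq. (1).

Several ingredients come from earlier work. One half of our surface is a deformed Penrose disc. That shear helps trapping behind a front was noted in [5] and exploited in [7]. The picture of the projectiles as lenses appears in [11, 12], and two separate horizons were seen numerically in head-on collisions of fluid balls [12]. The tidal excitation of strings sets in at $b^{d+2}\propto s$ [13], the scaling that we will find for collapse. Multiple black hole production has also been suggested in a parton model [14].

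Section 2 estimates the size of the effect and Section 3 describes the spacetime. Section 4 contains the construction and Section 5 the matching upper bound. The cross section follows in Section 6, and its range of validity is discussed in Section 7.

We set $\hbar=c=1$ and write $n=d+2\ge3$ for the number of dimensions transverse to the beam. The area of the unit $k$-sphere is $\Omega_k$. As in [5, 7], the brane tension is neglected and all distances are small compared with the compactification radius.

## 2 The Tidal Scale

Let each particle have energy $\mu=\sqrt s/2$, and define

$$r_0^{\,n-1}=\frac{8\pi G\mu}{\Omega_{n-1}},\qquad f(r)=\frac{r^n}{r_0^{\,n-1}} .\tag{2}$$

The length $r_0$ is close to $R_H(\sqrt s)$. At distance $r$, the field of a particle acts as an astigmatic lens of focal length $f(r)$.

Suppose that the other particle has size $\rho$ and crosses this lens at distance $b$. Its parts acquire relative angles $\rho/f(b)$, and so it gains an invariant mass $M\sim\mu\rho/f(b)$. Collapse is expected when $GM\gtrsim\rho^{n-1}$, that is, when

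$$\Lambda\equiv\frac{\rho^2}{f(b)f(\rho)}=\frac{r_0^{\,2n-2}}{b^n\rho^{\,n-2}}\gtrsim1 .\tag{3}$$

In four dimensions, $n=2$, the size drops out and we recover $b\lesssim r_0$. With extra dimensions, Eq. (3) holds at any $b$ if $\rho$ is small enough. This estimate is only a guide, and the proofs do not use it.

## 3 Colliding Waves

### 3.1 The Model

We describe a particle as a smooth pulse of null dust. Its exact field is

$$ds^2=-dU\,dV+dX^2+\chi(U)\,\Phi(X)\,dU^2,\qquad \Delta\Phi=-16\pi G\mu\,p(X).\tag{4}$$

The profiles $\chi$ and $p$ are smooth, nonnegative and of unit integral. The first is supported in $[0,\delta]$. The second is spherically symmetric, positive at its centre, and vanishes beyond a radius $w$. Then $\Phi$ decreases with the distance $r$ from the centre, and

$$\Phi=\frac{2r_0^{\,n-1}}{(n-2)\,r^{n-2}}\qquad(r\ge w).\tag{5}$$

The limit $w,\delta\to0$ is the Aichelburg–Sexl wave.

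Particle 1 has the field (4), with thickness $\delta_1$ and its centre at distance $b$ from the origin. Particle 2 is centred at the origin, has thickness $\delta_2$, and has $U$ and $V$ exchanged. The fronts meet on the plane $Q=\{U=V=0\}$.

Outside the closure of the causal future $J^+(Q)$, the waves have not influenced each other. We call this the *known region*. It consists of the flat wedge $U,V<0$ and one piece of each single-wave spacetime.

### 3.2 Comoving Coordinates

Along a future-directed causal curve of (4) with transverse position $Y(U)$, the coordinate $V$ increases by at least

$$I[Y]=\int\big(|Y'|^2+\chi\,\Phi(Y)\big)\,dU .$$

Light rays give equality and obey $X''=\tfrac12\chi\nabla\Phi(X)$. Let $X(u,x)$ be the ray with $X=x$ and $X'=0$ for $u\le0$. Put $U=u$ and $V=v+I[X]$, with the integral taken from $0$ to $u$. Since $\partial_iI=2X'\cdot\partial_iX$, we obtain

$$ds^2=-du\,dv+g_{ij}(u,x)\,dx^idx^j,\qquad g=J^TJ,\qquad J=\partial X/\partial x .\tag{6}$$

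The Jacobian solves $J''=\chi E(X)J$, where $E=\tfrac12\nabla\nabla\Phi$ is the tidal matrix. Write $\Theta(u)=\int_0^u\chi\in[0,1]$ and denote $\partial_u$ by a dot. Integrating the equation for $J$ gives, as $\delta\to0$,

$$g\to(1+uE)^2,\qquad \dot g-2\Theta\,E(1+uE)\to0 .\tag{7}$$

The convergence is uniform on compact sets with $u\ge0$, and the $x$-derivatives of $g$ converge too. Outside the source, $E$ has the radial eigenvalue $(n-1)/f(r)$ and $n-1$ tangential eigenvalues $-1/f(r)$.

### 3.3 Causality

We need to be sure that our surface lies in the known region. If $x$ is at distance $r\ge2w$ from the centre of a source, then for all $y$

$$\Phi(y)\ge\Phi(x)+\nabla\Phi(x)\cdot(y-x)-c\,|y-x|^2,\qquad c=1/f(r).\tag{8}$$

To see this, measure positions from the centre. The right side is then $\Phi(x)-c(|y|^2-r^2)$. For $|y|\ge w$ the inequality holds because (5) is convex in $|y|^2$. For $|y|<w$ we have $\Phi(y)\ge2^{n-2}\Phi(x)\ge\frac n2\Phi(x)=\Phi(x)+cr^2$. By Taylor's theorem, the inequality also holds for every $x$ if we take $c=\sup\|E\|$.

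Let $X$ be a ray along which (8) holds throughout the pulse with some constant $c$. For any other path $Y=X+Z$, the ray equation gives

$$I[Y]-I[X]\ge\big[2X'\cdot Z\big]+\int|Z'|^2dU-c\max|Z|^2 ,\tag{9}$$

where the bracket is the difference of the endpoint values.

Apply this to a causal curve from $Q$ to the point $(u,v,x)$. The bracket vanishes, and $\max|Z|^2\le u\int|Z'|^2$. If $cu<1$, it follows that $v\ge I[Y]-I[X]\ge0$. Thus **points with $v<0$ and $cu<1$ lie in the known region.** The same holds for wave 2 with $u$ and $v$ exchanged.

## 4 Trapped Surfaces

A spacelike $n$-surface with mean curvature vector $H$ has expansion $-\langle H,k\rangle$ along a future null normal $k$. It is *trapped* if both expansions are negative, which means that $H$ is timelike and past-directed.

**Theorem 1.** *Let $n\ge3$ and $\Lambda_n=(3n+10)/2$. There is an $\varepsilon_n\in(0,\frac14)$, depending only on $n$, with the following property. Suppose that*

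$$w<\rho\le\varepsilon_n b,\qquad \Lambda_n\,b^n\rho^{\,n-2}\le r_0^{\,2n-2},\tag{10}$$

*and that $\delta_1\le\delta_*f(b)$ and $\delta_2\le\delta_*f(\rho)$. Here $\delta_*>0$ depends only on $n$ and on the profile $p$ in units of $\rho$. Then the known region contains a smooth embedded trapped $n$-sphere around particle 2. Its largest radius $|x|$ is attained in the flat wedge and can be taken arbitrarily close to $\rho$.*

The particles can be exchanged in this statement. For every $b>0$, the upper bounds on $\rho$ in (10) hold when $\rho$ is small. No maximal impact parameter therefore survives in the point particle limit.

We build the sphere from two caps, one behind each wave. We first use the limiting metric (7) with $\Theta=1$, then restore the thickness, and finally join the caps.

### 4.1 The Trapping Condition

In the metric (6), consider the surface

$$u=h(x),\qquad v=-\psi(x),$$

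where $h$ and $\psi$ are decreasing functions of $|x|$. In this subsection $\nabla$, norms and raised indices refer to $g$ at fixed $u$. The gradients of $h$ and $\psi$ are parallel, so the induced metric and its inverse are

$$\gamma_{ij}=g_{ij}+h_i\psi_j,\qquad \gamma^{ij}=g^{ij}-\frac{h^i\psi^j}{N},\qquad N=1+h_i\psi^i\ge1 .$$

A function $F$ that vanishes on the surface obeys $dF(H)=-\mathrm{tr}_\gamma\,\mathrm{Hess}\,F$. Apart from those of $g$, the nonzero Christoffel symbols are $\Gamma^v_{ij}=\dot g_{ij}$ and $\Gamma^i_{uj}=\frac12g^{ik}\dot g_{kj}$. For $\alpha=d(u-h)(H)$ and $\beta=d(v+\psi)(H)$ this gives

$$\alpha=\gamma^{ij}\big(\nabla_i\nabla_jh-h_i\dot g_{jk}h^k\big),\qquad \beta=\gamma^{ij}\big(\dot g_{ij}-\nabla_i\nabla_j\psi+h_i\dot g_{jk}\psi^k\big).$$

Using $\gamma^{ij}h_i=h^j/N$, we find

$$\alpha=\gamma^{ij}\nabla_i\nabla_jh-\frac{\dot g_{ij}h^ih^j}{N},\qquad \beta=g^{ij}\dot g_{ij}-\gamma^{ij}\nabla_i\nabla_j\psi .\tag{11}$$

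The two normal covectors have squared norms $|\nabla h|^2$ and $|\nabla\psi|^2$ and scalar product $-(1+N)$. Inverting their Gram matrix yields

$$\langle H,H\rangle=-\frac{|\nabla\psi|^2\alpha^2+2(1+N)\alpha\beta+|\nabla h|^2\beta^2}{4N}.$$

Both covectors are positive on the future timelike vector $\partial_u+\partial_v$. Hence **the surface is trapped wherever $\alpha<0$ and $\beta<0$.**

On a vacuum wave front, $h=0$, we have $\beta=-\Delta\psi$. This cannot be negative everywhere if $\psi$ is positive inside a ball and zero on its boundary, which is the obstruction found in [5]. Behind the front, shear makes the first term of $\beta$ negative. We then need $\Delta\psi>0$ only near the rim, and the maximum principle allows that.

### 4.2 The Tidal Cap

This cap lies behind wave 1. Measure $x$ in units of $\rho$, $u$ in units of $f(b)$ and $v$ in units of $\rho^2/f(b)$. The metric keeps the form (6) up to a constant factor. As $\rho/b\to0$, the rescaled tidal matrix tends in $C^1$ to $\mathrm{diag}(n-1,-1,\dots,-1)$. We first treat this limit, in which

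$$g=\mathrm{diag}(A^2,B^2,\dots,B^2),\qquad A=1+(n-1)u,\qquad B=1-u .$$

On $|x|\le1$, put $t=1-|x|^2$ and choose

$$h=\frac tn,\qquad \psi=\kappa\Big(t+\frac{n+1}{4}\,t^2\Big),\qquad \kappa=\frac{2}{3(n+3)}\le\frac19 .\tag{12}$$

On the cap we have $A\ge1$, $B\ge\max(\frac23,1-t)$ and $A-B=t$. We abbreviate

$$m=\frac{d\psi}{dt}=\kappa(1-t)+\frac t3,\qquad T=\frac1{A^2}+\frac{n-1}{B^2},\qquad q=g^{ij}x_ix_j ,$$

where the $x_i$ are the Cartesian components of $x$. Then

$$N=1+\frac{4mq}{n},\qquad \frac{1-t}{A^2}\le q\le\frac{1-t}{B^2},\qquad \frac TN\le\gamma^{ij}\delta_{ij}\le T .$$

The last bounds follow from $g\le\gamma\le Ng$.

**The sign of $\alpha$.** As quadratic forms, $\dot g\ge-(2/B)g$. Also $|\nabla h|^2=4q/n^2\le4/(n^2B)$. Therefore

$$N\alpha\le-\frac{2T}{n}+\frac{8}{n^2B^2}<\frac{2}{nB^2}\Big(\frac4n-(n-1)\Big)<0 .$$

**The sign of $\beta$.** We have $g^{ij}\dot g_{ij}=-2(n-1)t/(AB)$ and $\partial_i\partial_j\psi=-2m\delta_{ij}+2\kappa(n+1)x_ix_j$. Thus

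$$\frac\beta2\le-\frac{(n-1)t}{AB}+mT-\kappa(n+1)\frac qN .\tag{13}$$

The ratio $q/N$ increases with $q$, and $4m(1-t)\le4\kappa+\frac13<1\le A^2$. Consequently

$$\frac qN\ge\frac{1-t}{A^2+4m(1-t)/n}\ge\frac{n}{n+1}\,\frac{1-t}{A^2},$$

and the last step is strict for $t<1$. We insert this into (13) and use

$$T-\frac n{A^2}=\frac{(n-1)\,t\,(A+B)}{A^2B^2}.$$

The result is

$$\frac\beta2\le\frac{(n-1)t}{AB}\left[-1+\frac13\Big(\frac AB+\frac{B}{(n-1)A}\Big)+\kappa(1-t)\Big(\frac1A+\frac1B\Big)\right],\tag{14}$$

again strictly for $t<1$. In particular $\beta<0$ at $t=0$. For $t>0$ we use

$$\frac AB\le1+\frac{3t}2,\qquad \frac{B}{(n-1)A}<\frac12,\qquad \frac1A+\frac1B\le\frac52 .$$

The square bracket in (14) is then less than $-\frac12(1-t)+\frac5{18}(1-t)\le0$. The cap is therefore trapped, including its rim.

### 4.3 The Source Cap

This cap lies behind wave 2, so it is given by $v=h(x)$ and $u=-\psi(x)$. Measure $x$ in units of $\rho$, $v$ in units of $f(\rho)$ and $u$ in units of $\rho^2/f(\rho)$. Because $w<\rho$, the rescaled potential has $\Phi'(1)=-2$. Choose

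$$h=\epsilon' t,\qquad \psi=\Phi(|x|)-\Phi(1)-\epsilon\,t .\tag{15}$$

Since $p$ is positive at the centre, Gauss's law bounds $-\Phi'(r)/r$ below by a positive constant on $(0,1]$. So $\psi$ is decreasing for small $\epsilon>0$.

As $\epsilon'\to0$ at fixed $\epsilon$, Eq. (11) gives, uniformly on the cap,

$$\alpha/\epsilon'\to-2n,\qquad \beta\to\Delta\Phi-\Delta\psi=-2n\epsilon .$$

This cap is therefore trapped for small $\epsilon'>0$.

### 4.4 Joining the Caps

Both caps end on the sphere $u=v=0$, $|x|=\rho$. In the units of Section 4.2, their inward tangents there have the $(u,v,|x|)$ components

$$e_1=\Big(\frac2n,\,-2\kappa,\,-1\Big),\qquad e_2=\Big(-2(1-\epsilon)\Lambda,\;\frac{2\epsilon'}\Lambda,\,-1\Big),$$

with $\Lambda$ defined in (3). By (10), $\Lambda\ge\Lambda_n$.

The corner contributes to $H$ a delta function times $j=e_1/|e_1|+e_2/|e_2|$. This vector is timelike if $-\langle e_1,e_2\rangle>|e_1||e_2|$. We have

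$$|e_1|^2=1+\frac{4\kappa}n,\qquad |e_2|^2=1+4(1-\epsilon)\epsilon',\qquad -\langle e_1,e_2\rangle\ge2\kappa(1-\epsilon)\Lambda_n-1 .$$

Now $2\kappa\Lambda_n=2+\kappa$. At $\epsilon=\epsilon'=0$ it is thus sufficient that

$$1+\kappa>\sqrt{1+4\kappa/n},\tag{16}$$

which is true. We fix $\epsilon$, and then $\epsilon'$, small enough for $j$ to be timelike with negative $v$-component. It is then past-directed. One choice works for all $\Lambda\ge\Lambda_n$.

### 4.5 Finite Distance and Thickness

The quantities $\alpha$ and $\beta$ depend continuously on $g$, $\partial_xg$ and $\dot g$, and they are affine in $\dot g$. Replace $\dot g$ by $\Theta\dot g$ on the rim of either cap. There $\beta$ does not change, because $\mathrm{tr}\,E=0$. Also $\alpha<0$ for $\Theta=0$, because $h$ is strictly concave. On the rims, both inequalities therefore hold for every $\Theta\in[0,1]$.

For the tidal cap, (7) remains valid when $\rho/b$ and the rescaled thickness $\delta_1/f(b)$ tend to zero together. Indeed, within the pulse a ray moves a distance $O(b\,\delta_1/f(b))=o(b)$. On such distances the rescaled $E$ still tends to its constant limit in $C^1$.

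Suppose that $\alpha<0$ or $\beta<0$ failed along such a sequence of spacetimes, at points $x_k\to x$. If $|x|<1$, then $h(x)>0$ and eventually $\Theta=1$ at these points. If $|x|=1$, a subsequence has $\Theta$ converging in $[0,1]$. In both cases the limit contradicts the strict inequalities already proved. The same argument applies to the source cap as $\delta_2/f(\rho)\to0$. This provides $\varepsilon_n$ and $\delta_*$.

The comoving coordinates are valid on both caps. There $J$ is close to a constant positive definite matrix, so $x\mapsto X$ is injective on the ball. On the tidal cap, $cu\le1/n+o(1)<1$. On the source cap, $cv<1$ with $c=\sup\|E\|$, provided $\epsilon'$ was chosen small enough.

Now shift both caps by $(u,v)\to(u-\eta,v-\eta)$. The metrics are smooth, so the caps stay trapped for small $\eta>0$. By Section 3.3 they lie in the known region, and their common rim lies in the flat wedge. Appendix A shows that the corner can be rounded there without loss of trapping.

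Along the generating curve, from the centre of the tidal cap to the centre of the source cap, $v$ increases strictly and $u$ decreases strictly. The surface is therefore an embedded sphere. This proves Theorem 1. ∎

### 4.6 A Particle and a Gravitational Wave

The source of wave 1 played no role. Let us replace this wave by any vacuum plane wave $\Phi=X\cdot EX$, with $E\ne0$ constant and traceless. We use $1/\|E\|$ in place of $f(b)$, and (8) holds with $c=\|E\|$.

Take $h=\tau t$ and $\psi=\kappa(t+nt^2/2)$, so that $\Delta\psi=2n\kappa[1-(n+2)t]$. For small $\tau$ and all $0<\kappa\le1$, we have $\alpha<0$ everywhere and $\gamma^{ij}\partial_i\partial_j\psi>0$ for $t\le1/(2n+4)$. In terms of the eigenvalues $\lambda_i$ of $E$,

$$g^{ij}\dot g_{ij}=-2u\sum_i\frac{\lambda_i^2}{1+u\lambda_i},$$

which is negative for $t>0$. A small $\kappa$ then gives $\beta<0$ on the whole cap.

The joining condition holds once $\Lambda=\|E\|r_0^{\,n-1}/\rho^{n-2}$ is large, and the rest of the proof is unchanged. Thus **a thin gravitational plane wave of any nonzero strength traps a sufficiently small and thin particle.**

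## 5 The Maximal Size

Could a better construction give a much larger surface? For a compact trapped surface $S$ without boundary in the known region, let $L(S)$ be the largest value of $|x|$ on $J^+(S)\cap Q$. The spheres of Theorem 1 have $L(S)\ge\rho$, up to an arbitrarily small error.

**Theorem 2.** *Let $[L_1,L_2]\subset(2w,\,b-2w)$ be an interval on which*

$$L^{n-2}(b-L)^n>r_0^{\,2n-2}.\tag{17}$$

*For sufficiently thin pulses, no such surface has $L(S)\in[L_1,L_2]$.*

For $b\gg r_0$, a trapped surface must therefore either extend, in this sense, almost as far as the other particle, or obey $b^nL^{n-2}\le(1+o(1))\,r_0^{\,2n-2}$. The powers in (10) are optimal, and $\Lambda_n$ cannot be replaced by a number below $1$. At given radius, our range of impact parameters is within a factor $\Lambda_n^{1/n}<2.2$ of this limit.

*Proof.* Suppose that $L=L(S)\in[L_1,L_2]$ is attained at $y\in Q$. By (17) we can choose

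$$c_1>1/f(b-L),\qquad c_2>1/f(L),\qquad c_1c_2L^2<1,$$

with margins uniform on the interval.

We work in the spacetime of wave 1 alone. Let $X$ be the light ray leaving $y$ with $X'(0)=c_1y$. Behind the pulse it has constant velocity $k$. It lies in the null plane $F=0$, where

$$F=V-2k\cdot X+|k|^2U+\text{const}\qquad(U\ge\delta_1).$$

The function $F$ does not decrease along future causal curves, and it increases strictly along timelike ones.

For a thin pulse, (8) holds along $X$ with a constant $c$ such that $0<c/(1-c\delta_1)\le c_1$. On $[0,\delta_1]$ we have $\max|Z|\le|Z(0)|+\sqrt{\delta_1}\,\|Z'\|_2$. Minimizing over $\|Z'\|_2$ gives

$$\int|Z'|^2-c\max|Z|^2\ge-c_1|Z(0)|^2 .$$

By (9), a causal curve starting at $(0,v,x)$ therefore leaves the pulse with

$$F\ge v-2c_1y\cdot(x-y)-c_1|x-y|^2=v+c_1(L^2-|x|^2).\tag{18}$$

The particular null curve with constant $Z=x-y$ leaves it with

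$$F=v-2c_1y\cdot(x-y)+O(|x-y|^2).\tag{19}$$

Let $\Sigma$ be the union of $J^+(S)\cap\{u=0,\,v\le0\}$ and the part of $S$ in or behind wave 1. We claim that $F\ge0$ on all future causal curves from $\Sigma$.

Suppose not. Since $\Sigma$ is compact and $\Phi\ge0$, a minimizing sequence of paths has bounded $\int|Y'|^2$ within the pulse. So $F$ attains a negative minimum on some curve. By (18) and the definition of $L$, this curve does not start on $Q$. Extend it backwards to $S$, and forwards along a generator of its null plane. It then starts at a point near which the known region coincides with the spacetime of wave 1.

We use a standard result [15, Ch. 10]. A causal curve from a spacelike surface can be deformed into an arbitrarily close timelike curve from that surface to the same endpoint, unless it is a normal null geodesic with no focal point before the endpoint. Here $S$ is trapped and the null energy condition holds, so a normal null geodesic has a focal point at finite affine distance. The deformation therefore exists if we take the endpoint late enough.

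The deformed curve still meets $\Sigma$, because the original one starts behind the front or meets it at $v<0$. Just before its endpoint it has a smaller value of $F$. This contradiction proves the claim.

The point $y$ lies in the future of some $(u,v,x)\in S$ with $u,v\le0$, not both zero, and $|y-x|^2\le uv$. If $u=0$, then $x=y$, and (19) gives $F=v<0$, which is excluded. The same argument for wave 2 excludes $v=0$. Hence $uv>0$, and maximality of $L$ forces $y-x=\sqrt{uv}\;y/L$.

The light cone of this point meets the front $u=0$, at transverse position $(1-\zeta/L)y$, with $v$-coordinate $-2\zeta\sqrt{v/u}+O(\zeta^2)$. For small $\zeta>0$ this is a point of $\Sigma$. The claim and (19) give

$$0\le2\zeta\big(c_1L-\sqrt{v/u}\big)+O(\zeta^2).$$

Thus $c_1L\ge\sqrt{v/u}$. Wave 2 gives $c_2L\ge\sqrt{u/v}$ in the same way. The product contradicts $c_1c_2L^2<1$. ∎

## 6 Production of Black Holes

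By Penrose's theorem [16], any extension of our spacetime with a noncompact Cauchy surface and the null energy condition is null geodesically incomplete. To speak of black holes and their masses, we adopt the assumptions used in [5, 7]:

- A trapped surface and the spacelike region it bounds are hidden behind an event horizon.
- The area of this horizon does not decrease.
- The final mass is at least that of a Schwarzschild hole of the same area.

Filling in the transverse spheres of our surface gives a spacelike ball. It contains a flat disc in the wedge, of radius arbitrarily close to $\rho$. The disc $|x|<\rho$ in $Q$ is therefore hidden.

We now use the area argument of [7]. On each incoming front, $\{u=0,v\le0\}$ and $\{v=0,u\le0\}$, the horizon cuts every generator that ends in this disc. Any section of these generators has the flat transverse area. The horizon area is thus at least $2\Omega_{n-1}\rho^n/n$. With $M=n\Omega_nR_H^{\,n-1}/(16\pi G)$ we obtain

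$$M\ge\xi_n\sqrt s\,\Big(\frac{\rho}{r_0}\Big)^{n-1},\qquad \xi_n=\frac12\Big(\frac{n\Omega_n}{2\Omega_{n-1}}\Big)^{1/n}.\tag{20}$$

For large $b$ we may saturate the second condition in (10), which gives

$$M\ge\xi_n\sqrt s\left(\frac{r_0^{\,n}}{\Lambda_n b^n}\right)^{(n-1)/(n-2)} .\tag{21}$$

Now fix a mass $M_0$. Eq. (20) guarantees $M\ge M_0$ at $\rho_0=2\xi_nR_H(M_0)$. For particles with $w<\rho_0$ and $\delta_1,\delta_2\le\delta_*f(\rho_0)$, Theorem 1 applies whenever $\rho_0/\varepsilon_n\le b\le b_*$, where

$$b_*^{\,n}=\frac{(4\pi G)^2\,s}{\Lambda_n\,\Omega_{n-1}^2\,\rho_0^{\,n-2}} .$$

On our brane the impact parameter ranges over a plane, so $\sigma(M\ge M_0)\ge\pi(b_*^2-\rho_0^2/\varepsilon_n^2)$. As $\sqrt s/M_0\to\infty$, this becomes

$$\boxed{\;\sigma(M\ge M_0)\ge(1-o(1))\,\frac{\pi r_0^2}{\Lambda_n^{2/n}}\left(\frac{\xi_n\sqrt s}{M_0}\right)^{\frac{2d}{(d+1)(d+2)}}\propto\; s^{\,2/(d+2)} .\;}\tag{22}$$

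The bounds of [5–7] are constant multiples of $\pi r_0^2$. For every $d\ge1$, Eq. (22) exceeds them by a factor that grows without limit. For $d=2$ the growth is $s^{1/2}$ instead of $s^{1/3}$, and for $d=6$ it is $s^{1/4}$ instead of $s^{1/7}$. Appendix B lists the constants.

## 7 Would We See These Black Holes?

The theorems concern classical gravity. The remarks in this section are estimates.

A quantum particle has a thickness of at least about $1/\mu$, and its wave packet has to be taken into account [17]. We needed a thickness below $\delta_*f(\rho_0)$, where $f(\rho_0)=\rho_0M_0/(\xi_n\sqrt s)$. The two requirements are compatible when $\rho_0M_0\gg1$, whatever the collision energy. This is the usual condition that the hole have a large entropy. We have not analysed quantum corrections further.

The enhancement needs a large ratio $\sqrt s/M_0$. For $d=2$, the leading term of (22) overtakes the bound of [7] at $\sqrt s/M_0\approx320$. We have not evaluated $\varepsilon_n$ or $\delta_*$, so this figure is only indicative. It does show that our bound leaves the rate estimates for the LHC unchanged.

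For $b\gg r_0$ we expect two light, highly boosted holes that continue almost along the beam. Establishing that they remain separate would require the metric in the interaction region. Eq. (1) may well remain correct for holes that capture a fixed fraction of the collision energy.

## 8 Summary: What Distant Collisions Can Teach Us

With extra dimensions, gravitational collapse does not require the colliding particles to come close. The field of a particle supplies one half of a trapped sphere, and the shear caused by its distant partner supplies the other. This works at every impact parameter, and we have determined the largest such sphere in the known region up to an explicit constant.

Under the same assumptions that support the geometric formula, the inclusive cross section grows at least like $s^{2/(d+2)}$. At sufficiently high energies, most of the collisions that produce a black hole take place far outside the Schwarzschild radius of the total energy.

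## Appendix A: Rounding the Corner

In flat space, rotate a spacelike curve $C(\ell)=(u,v,r)$, with $r>0$, in the transverse directions. The resulting surface has

$$H=\left[\frac{C''}{|C'|^2}-\frac{n-1}{r}\,\partial_r\right]^\perp ,$$

where $\perp$ is the projection orthogonal to $C'$.

Let $C$ have unit speed and be smooth and trapped up to $\ell=0$ from both sides. Suppose that the jump $j=C'_+-C'_-$ is past-directed timelike. This is the situation of Section 4.4, with $C'_-=-e_1/|e_1|$ and $C'_+=e_2/|e_2|$.

Convolve $C$ with $\varphi_\nu(\ell)=\varphi(\ell/\nu)/\nu$, where $\varphi$ is a mollifier that is positive exactly on $(-1,1)$. Put $\lambda(\ell)=\int_{-\nu}^{\ell}\varphi_\nu$. For $|\ell|\le\nu$,

$$C_\nu'=(1-\lambda)C'_-+\lambda C'_++O(\nu),$$

$$C_\nu''=\varphi_\nu\,j+(1-\lambda)C''_-+\lambda C''_++O(\nu).$$

Since $j$ is timelike, $\langle C'_-,C'_+\rangle>1$, and so $C'_\nu$ is spacelike. Projecting $j$ orthogonally to a spacelike vector leaves it past-directed timelike. We can write

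$$H=\varphi_\nu\,\frac{j^\perp}{|C_\nu'|^2}+R(\lambda)+O(\nu),$$

where $R$ is continuous on $[0,1]$, and $R(0)$ and $R(1)$ are the one-sided values of $H$.

The past timelike cone is open and convex. So there is a $\lambda_0>0$ such that, for small $\nu$, $H$ lies in this cone wherever $\lambda\le\lambda_0$ or $\lambda\ge1-\lambda_0$. In between, $\varphi_\nu\ge\mathrm{const}/\nu$ and the first term dominates. For $|\ell|\ge\nu$ the curve is $C^2$-close to the original one.

Finally, we interpolate between $C_\nu$ and $C$ with a fixed cutoff that equals $1$ near the corner and is supported in the flat wedge. Where the cutoff varies, $C_\nu\to C$ in $C^2$. For small $\nu$ the surface is smooth and trapped everywhere.

## Appendix B: Constants

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $b_{\max}/r_0$ of [7] | 1.145 | 1.333 | 1.441 | 1.515 | 1.570 | 1.613 | 1.648 |
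| $\Lambda_n$ | 9.5 | 11 | 12.5 | 14 | 15.5 | 17 | 18.5 |
| $\xi_n$, as in [5] | 0.665 | 0.639 | 0.621 | 0.607 | 0.596 | 0.588 | 0.581 |
| Power of $s$ in Eq. (1) | 1/2 | 1/3 | 1/4 | 1/5 | 1/6 | 1/7 | 1/8 |
| Power of $s$ in Eq. (22) | 2/3 | 1/2 | 2/5 | 1/3 | 2/7 | 1/4 | 2/9 |
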